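\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{supp}}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Staggering of Lanczos coefficients]{Staggering of Lanczos coefficients\\ and the mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lanczos (recurrence) coefficients $b_n$ of even measures which have the exponential tail of a thermal two-point function and are arbitrary on a compact set. If the measure has a mass gap $m\geq 0$ and its density is positive almost everywhere outside the gap, we prove that $b_n=\frac{\pi}{\beta}(n+\Delta-\frac12)\pm(-1)^n\frac m2+o(1)$. Further gaps destroy this formula, but for finitely many gaps it persists in logarithmic mean, with $m$ replaced by a value of the Martin function of the spectrum. This answers a question of Avdoshkin, Dymarsky and Smolkin. As a further application we sharpen the asymptotics of Stieltjes' continued fraction for the gamma function.
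\end{abstract}

\maketitle

\section{Introduction and main results}
We begin by explaining the problem and what we prove about it. The proofs occupy Sections \ref{backSec}--\ref{fillSec}.

Let $\mu$ be an even, finite, positive measure on $\R$, with infinite support and finite moments. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
x p_n(x)=b_{n+1}p_{n+1}(x)+b_np_{n-1}(x),\qquad b_0=0,\quad b_1,b_2,\ldots>0 .
\end{equation}
When $\mu$ is the power spectrum of an operator in a quantum system, the $b_n$ are called its Lanczos coefficients, and they govern the growth of the operator under time evolution (see \cite{parker}). We write $w$ for the density of the absolutely continuous part of $\mu$, and attach to $\mu$
\begin{enumerate}
\item the set $Z=\{w=0\}$, with Lebesgue measure $|Z|$;
\item the set $E$ of non-isolated points of $\supp\mu$, and the \emph{mass gap} $m=\operatorname{dist}(0,E)\geq0$;
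\item the sign $\chi$, equal to $1$ if $\mu(\{0\})=0$ and to $-1$ otherwise.
\end{enumerate}

In a quantum field theory at inverse temperature $\beta$ the tail of $\mu$ is dictated by the short distance singularity of the two-point function. We model this as follows.
\begin{definition}\label{thermalDef} The measure $\mu$ is \emph{thermal}, with parameters $\beta>0$ and $\Delta\in\R$, if outside a compact set it is absolutely continuous and
\begin{equation}\label{tail}
\log w(x)=-\frac{\beta|x|}{2}+(2\Delta-1)\log|x|+c_0+\sum_{j=1}^{r}\frac{c_j}{|x|^{\delta_j}}+O(|x|^{-1-\delta_0})
\end{equation}
for some real $c_0,\ldots,c_r$ and some $\delta_0,\ldots,\delta_r\in(0,1]$. Its \emph{staggering} is the sequence $q_n$ defined by
\begin{equation}\label{stagger}
b_n=\frac{\pi}{\beta}\left(n+\Delta-\frac12\right)+(-1)^{n+1}\frac{q_n}{2},\qquad n\geq1.
\end{equation}
\end{definition}
Nothing is assumed on the compact set, and the error term in \eqref{tail} is only measurable.

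The first term of \eqref{stagger} is the behaviour found for conformal theories in flat space \cite{ds}. For a free massive scalar, Avdoshkin, Dymarsky and Smolkin \cite{ads} and Camargo, Jahnke, Kim and Nishida \cite{cjkn} observed that the even and odd coefficients follow two distinct parallel lines. This is called persistent staggering. In \cite{ads} Section 3 it is proposed that persistent staggering reflects the mass gap, and proving or refuting this is posed as a mathematical problem. The authors also ask what imprint is left on $b_n$ when interactions fill the gap with a very small spectral weight. A physical explanation of the splitting at low temperature was later given in \cite{acd}.

Let us recall the closest mathematical results. For regular weights the leading term $b_n\sim\pi n/\beta$ is a case of Freud's conjecture, proved by Lubinsky, Mhaskar and Saff \cite{lms}. Finer asymptotics were obtained by Riemann-Hilbert methods for the weights $e^{-|x|^{\alpha}}$ by Kriecherbauer and McLaughlin \cite{km}, and for analytic weights with a power singularity at $0$ by Lunt, Kriecherbauer, McLaughlin and von Keyserlingk \cite{lkmk}. These weights have no gap. Gaps comparable in size to the whole spectrum are discussed by Murugan, Van Zyl and Watanabe \cite{mvw}. For compactly supported measures there is a result which needs no regularity.
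\begin{thm}[Rakhmanov \cite{rakh}, Denisov \cite{den}]\label{DR} If $E=[-2,2]$ and $w>0$ almost everywhere on $E$, then $b_n\to1$.
\end{thm}
Remling \cite{rem} explained and extended this by showing that the limits of a bounded Jacobi matrix under the shift are reflectionless. In our problem the gap has fixed size while $b_n$ grows linearly, so the gap disappears from such limits once they are rescaled to be bounded. Our first result shows that an analogue of Theorem \ref{DR} nevertheless holds for the constant term.

\begin{thm}\label{thmA} Let $\mu$ be a thermal measure.
\begin{enumerate}
\item We have $\limsup|q_n|\leq\frac12|Z|$ and $q_{n+1}-q_n\to0$.
\item If $w(x)>0$ for almost all $|x|>m$, then
\begin{equation*}
b_n=\frac{\pi}{\beta}\left(n+\Delta-\frac12\right)+(-1)^{n+1}\chi\frac{m}{2}+o(1).
\end{equation*}
\item Conversely, if $q_n$ has a limit $q$, then $E=\{|x|\geq|q|\}$.
\end{enumerate}
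\end{thm}
\begin{rmk} The substance of the Theorem is in (1) and (2), which go from the measure to the coefficients. Part (3) is a quick consequence. Results in its direction, starting from explicit coefficients, are well known, see \cite{djmp, jns}.
\end{rmk}

By (3), persistent staggering forces a mass gap. But (3) also shows that a mass gap alone is not sufficient: if $E$ has any further gap then $q_n$ has no limit. The proposal of \cite{ads} is then true for the logarithmic mean
\begin{equation*}
\bar q_n=\frac{1}{\log n}\sum_{k=1}^n\frac{q_k}{k}.
\end{equation*}
Suppose $E$ is a finite union of nondegenerate closed intervals (two of them unbounded). Its Martin function $\gamma_E$ is the unique continuous function on $\C$ which vanishes on $E$, is harmonic off $E$, and differs from $|\Im z|$ by a bounded function. For a single gap it is $\Re\sqrt{m^2-z^2}$. In general $\gamma_E(0)\geq m$ by the maximum principle, and $\gamma_E(0)=0$ if $m=0$.
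\begin{thm}\label{thmB} Let $\mu$ be thermal. Suppose $E$ is a finite union of nondegenerate closed intervals and $w>0$ almost everywhere on $E$. Then $\bar q_n\to\chi\gamma_E(0)$. In particular the mean staggering is nonzero if and only if $m>0$.
\end{thm}

We turn to the second question of \cite{ads}. By Theorem \ref{thmA}, filling the gap with a positive density, however small, makes $q_n$ tend to $0$. The gap is remembered for a number of steps which is an explicit power of the added weight.
\begin{thm}\label{thmC} Let $\mu$ be as in Theorem \ref{thmA} (2), with $m>0$ and $\chi=1$. Let $\sigma$ be an even, finite, positive measure with compact support containing $0$. For $\theta>0$ set
\begin{equation*}
D(\varepsilon)=\max_{n\leq\varepsilon^{-\theta}}|b_n(\mu+\varepsilon\sigma)-b_n(\mu)|.
\end{equation*}
As $\varepsilon\to0^+$ we have $D(\varepsilon)\to0$ if $\theta<\frac{\pi}{\beta m}$, while $\liminf D(\varepsilon)>0$ if $\theta>\frac{\pi}{\beta m}$.
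\end{thm}
\begin{rmk} The error term in \eqref{tail} cannot be relaxed to $O(|x|^{-1})$, see Proposition \ref{sharpProp}. We do not treat the purely discrete spectra of theories on a compact space, which are also considered in \cite{ads}.
\end{rmk}

Let us return to the free scalar of mass $m>0$ in $d\geq2$ spacetime dimensions. Its power spectrum is proportional to $(x^2-m^2)^{(d-3)/2}/\sinh(\beta|x|/2)$ for $|x|>m$, and vanishes for $|x|\leq m$ (see \cite{ads} Section 3). Theorem \ref{thmA} applies with $\Delta=\frac d2-1$.
\begin{cor} For the free massive scalar, at every temperature,
\begin{equation*}
b_n=\frac{\pi}{\beta}\left(n+\frac{d-3}{2}\right)+(-1)^{n+1}\frac m2+o(1).
\end{equation*}
\end{cor}
There is also a classical application. Binet's formula expresses the remainder in Stirling's formula as $\int_\R\frac{z}{z^2+x^2}w(x)dx$, with $w(x)=-\frac{1}{2\pi}\log(1-e^{-2\pi|x|})$. Hence in Stieltjes' continued fraction (see \cite{char})
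\begin{equation*}
\log\Gamma(z)-\left(z-\tfrac12\right)\log z+z-\tfrac12\log2\pi=\cfrac{a_0}{z+\cfrac{a_1}{z+\cfrac{a_2}{z+\cdots}}}
\end{equation*}
we have $a_n=b_n^2$ for $n\geq1$. Jones and Van Assche \cite{jva} proved that $a_n\sim n^2/16$, as conjectured by Cizek and Vrscay. The weight is thermal, with $\beta=4\pi$, $\Delta=\frac12$ and $m=0$, so $b_n=n/4+o(1)$.
\begin{cor} Stieltjes' coefficients satisfy $a_n=n^2/16+o(n)$. In particular they are eventually strictly increasing.
\end{cor}

\noindent\textbf{Plan of the paper.} Section \ref{backSec} introduces the Green matrices of a measure and proves a priori bounds for them. Section \ref{modelSec} treats the Meixner-Pollaczek measure. Sections \ref{limitSec} and \ref{reflSec} deal with measures which agree with it outside a compact set. The main step is Proposition \ref{limitProp}, which identifies the staggering with a Laurent coefficient of the large $n$ limit of the Green matrices. Section \ref{generalSec} reaches a general tail through a superposition of small Lorentzian deformations, and completes the proofs of Theorems \ref{thmA} and \ref{thmB}. Section \ref{fillSec} proves Theorem \ref{thmC}.

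\section{Orthogonal polynomials and Green matrices}\label{backSec}
In this Section we fix notation and prove some elementary estimates. Throughout $y=\Im z$, $\C^+=\{y>0\}$, and a Herglotz function is a holomorphic function on $\C^+$ with nonnegative imaginary part. The letters $C,c$ denote positive constants independent of $n$ and $z$. The substitution $x\mapsto\beta x/2\pi$ multiplies $b_n$, $q_n$, $m$, $|Z|$ and $\gamma_E(0)$ by $\beta/2\pi$. So from now on \emph{we assume $\beta=2\pi$}.

All our measures are even and integrate $e^{c|x|}$ for some $c$. We use the following standard facts (see \cite{akh}). The $p_n$ form a basis of $L^2(\mu)$. Polynomials are a core for the operator $J$ of multiplication by $x$, whose essential spectrum is $E$. For $z\in\C$, the series $\sum|p_k(z)|^2$ converges if and only if $z$ is an atom of $\mu$. The monic polynomial $P_n=h_n^{1/2}p_n$ minimises the $L^2(\mu)$ norm among monic polynomials of degree $n$, and $b_n^2=h_n/h_{n-1}$. The function $K_n(z)=\sum_{k<n}|p_k(z)|^2$ satisfies
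\begin{equation}\label{CD}
K_n(z)=\max_{\deg P<n}\frac{|P(z)|^2}{\|P\|^2_{L^2(\mu)}},\qquad yK_n(z)=b_n\Im\big(p_n(z)\overline{p_{n-1}(z)}\big).
\end{equation}
If $f$ is bounded above and below by positive constants, then
\begin{equation}\label{hBounds}
\left(\int f^{-1}p_n^2\,d\mu\right)^{-1}\leq\frac{h_n(f\mu)}{h_n(\mu)}\leq\int fp_n^2\,d\mu .
\end{equation}
The upper bound follows by testing with $P_n$. The lower bound is the Cauchy-Schwarz inequality applied to $\int Pp_n\,d\mu=h_n^{1/2}$, which holds for all monic $P$ of degree $n$.

Our estimates are expressed in terms of
\begin{equation*}
A_n=\max_{1\leq k\leq n}|b_k-b_{k-1}|,\qquad A(\mu)=\sup_nA_n .
\end{equation*}
They rest on a telescoping identity of the kind used by Dombrowski \cite{dom}.
\begin{lem}\label{massLem} The following hold for $n\geq1$.
\begin{enumerate}
\item If $\varphi\geq0$ is nonincreasing on $[0,\infty)$ and $j\in\{n-1,n\}$, then
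\begin{equation*}
b_n\int\varphi(|x|)p_j^2\,d\mu\leq2\int_0^\infty\varphi(t)dt+2A_n\varphi(0).
\end{equation*}
\item If $y\neq0$ and $b_n\geq2(|z|+A_n)$, then $K_n(z)\leq2b_n(|z|+A_n)y^{-2}|p_n(z)|^2$.
\item If $A(\mu)<\infty$ and $x$ is an atom, then $b_n(p_{n-1}(x)^2+p_n(x)^2)\to0$.
\end{enumerate}
\end{lem}
\begin{proof} Given $f=(f_0,\ldots,f_n)\in\C^{n+1}$, set $f_{-1}=0$, $g_k=b_{k+1}f_{k+1}+b_kf_{k-1}$ for $0\leq k<n$, and $S_k=b_k(|f_{k-1}|^2+|f_k|^2)$. Then $S_0=0$ and
\begin{equation*}
S_{k+1}-S_k=\Re\big(\bar g_k(f_{k+1}-f_{k-1})\big)+(b_{k+1}-b_k)\big(|f_k|^2+\Re(f_{k+1}\bar f_{k-1})\big).
\end{equation*}
Therefore, with Euclidean norms,
\begin{equation}\label{telescope}
S_n\leq\sum_{k<n}|S_{k+1}-S_k|\leq2\|f\|\,(\|g\|+A_n\|f\|).
\end{equation}

For (1) take $f_k=\int_{|x|\leq\rho}p_jp_k\,d\mu$. By Bessel's inequality $\|f\|^2\leq f_j$ and $\|g\|^2\leq\rho^2f_j$. So \eqref{telescope} gives $b_nf_j\leq2(\rho+A_n)$. This is (1) for the indicator function of $[0,\rho]$, and the general case follows by superposition.

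For (2) take $f_k=p_k(z)$. Then $S_n\leq2(|z|+A_n)(K_n+|p_n|^2)$, so $b_n|p_{n-1}|^2\leq2(|z|+A_n)K_n$. Insert this in the inequality $y^2K_n^2\leq b_n^2|p_n|^2|p_{n-1}|^2$ given by \eqref{CD}.

For (3) take the square summable sequence $f_k=p_k(x)$. By \eqref{telescope} $S_n$ converges. The limit is $0$, because $\sum S_n/b_n<\infty$ and $b_n\leq A(\mu)n$.
\end{proof}

The functions $\psi_k(z)=\int p_k(x)(x-z)^{-1}d\mu(x)$ satisfy \eqref{rec} for $k\geq1$. We introduce the column vectors
\begin{equation*}
u=u^{(n)}=\sqrt{b_n}\,(p_{n-1},p_n)^T,\qquad v=v^{(n)}=\sqrt{b_n}\,(\psi_{n-1},\psi_n)^T .
\end{equation*}
Up to normalisation, the matrix $Y_n$ with columns $u,v$ is the solution of the Riemann-Hilbert problem of Fokas, Its and Kitaev \cite{fik}.
\begin{definition} The $n$th \emph{Green matrix} of $\mu$ is $M_n(z)=\frac12(uv^T+vu^T)$.
\end{definition}
Orthogonality gives $\det Y_n=1$ and
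\begin{equation}\label{green}
M_n(z)=\int\frac{u(x)u(x)^T}{x-z}d\mu(x)-\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\det M_n=-\frac14 .
\end{equation}
So $a^TM_na$ is Herglotz for all $a\in\R^2$. The diagonal entries of $M_n$ are odd in $z$ and the off-diagonal entry is even. The Weyl functions $W_n^-=u_2/u_1$, $W_n^+=-v_2/v_1$ are Herglotz too, and, dropping the index $n$,
\begin{equation}\label{weyl}
M_{11}=\frac{-1}{W^++W^-},\qquad\frac{M_{12}}{M_{11}}=\frac{W^--W^+}{2},\qquad\frac{M_{22}}{M_{11}}=-W^+W^- .
\end{equation}
\begin{cor}\label{greenBound} For $y\neq0$ and $i,j\in\{1,2\}$ we have
\begin{equation*}
|M_{n,jj}(z)|\leq\frac{\pi|z|+2A_n}{|y|},\qquad|u_i(z)v_j(z)|\leq C\,\frac{|z|+A_n}{|y|}.
\end{equation*}
\end{cor}
\begin{proof} By evenness $M_{n,jj}=\int z(x^2-z^2)^{-1}u_j^2\,d\mu$. Since $|x^2-z^2|\geq(x^2+|z|^2)|y|/|z|$, the first bound follows from Lemma \ref{massLem} (1). The second follows from $M_{12}^2=M_{11}M_{22}+\frac14$ and $u_1v_2=M_{12}+\frac12$, $u_2v_1=M_{12}-\frac12$.
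\end{proof}

Finally we record how $Y_n$ depends on $n$. By \eqref{rec}
\begin{equation}\label{oneStep}
Y_{n+1}=\begin{pmatrix}0&\sqrt{b_{n+1}/b_n}\\-\sqrt{b_n/b_{n+1}}&z/\sqrt{b_nb_{n+1}}\end{pmatrix}Y_n .
\end{equation}
Suppose \eqref{stagger} holds with $q_n$ bounded, and put $\tilde q_n=\frac14(q_n+2q_{n+1}+q_{n+2})$. Multiplying two of these matrices we find, for odd $n$,
\begin{equation}\label{twoStep}
Y_{n+2}=-\left(I+\frac2n\begin{pmatrix}\tilde q_n&-z\\z&-\tilde q_n\end{pmatrix}+O(n^{-2})\right)Y_n .
\end{equation}
For large $n$ the implied constant depends only on $\Delta$ and on bounds for $z,q_n,q_{n+1},q_{n+2}$. This is a discrete Dirac equation in the variable $\log n$, with the staggering as its mass, an interpretation familiar in physics (see e.g. \cite{yam}). At $z=0$ we have $u_2=0$ for odd $n$, and \eqref{twoStep} gives
\begin{equation}\label{zeroMode}
p_{n-1}(0)^2=n^{2\bar q_n-1}e^{O(1)},\qquad n\text{ odd}.
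\end{equation}

\section{Meixner-Pollaczek measures}\label{modelSec}
Here we collect what we need about an exactly solvable thermal measure. Let $\Delta>0$ and
\begin{equation*}
w_0(z)=\Gamma(\Delta+iz)\Gamma(\Delta-iz),\qquad d\mu_0=w_0(x)dx .
\end{equation*}
The function $1/w_0$ is entire, and $w_0(x)=2\pi|x|^{2\Delta-1}e^{-\pi|x|}(1+O(x^{-2}))$ by Stirling's formula. Objects attached to $\mu_0$ carry a superscript $0$. According to \cite{kls} Section 9.7 we have $b_n^0=\frac12\sqrt{n(n+2\Delta-1)}$, and $p^0_n(z)$ is the coefficient of $t^n$ in
\begin{equation}\label{genFun}
2^{\Delta}\sqrt{\frac{n!}{2\pi\Gamma(n+2\Delta)}}\;(1-it)^{-\Delta+iz}(1+it)^{-\Delta-iz}.
\end{equation}
Define
\begin{equation*}
e_n(z)=\frac{i^n2^{-iz}\sqrt{n!\,\Gamma(n+2\Delta)}}{\sqrt{2\pi}\,\Gamma(\Delta-iz)}\cdot\frac{{}_2F_1(\Delta+iz,1-\Delta+iz;n+1+\Delta+iz;\frac12)}{\Gamma(n+1+\Delta+iz)}.
\end{equation*}
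\begin{lem}\label{modelExact} We have $p_n^0(z)=e_n(z)+(-1)^ne_n(-z)$, and $\psi_n^0(z)=2\pi i(-1)^nw_0(z)e_n(-z)$ for $y>0$. Uniformly for $|z|\leq n^{1/4}$,
\begin{equation}\label{planeWave}
e_n(z)=\frac{i^n(2n)^{-iz}}{\sqrt{2\pi n}\,\Gamma(\Delta-iz)}\left(1+O\left(\frac{1+|z|^2}{n}\right)\right).
\end{equation}
\end{lem}
\begin{proof} For $\Delta<1$ and real $z$, deform Cauchy's integral for the coefficient of \eqref{genFun} onto the cuts $t=\mp is$, $s\geq1$. Apart from the normalising constant, the first cut contributes
\begin{equation*}
i^n\frac{\sin\pi(\Delta-iz)}{\pi}\int_1^\infty s^{-n-1}(s-1)^{-\Delta+iz}(s+1)^{-\Delta-iz}ds .
\end{equation*}
In the variable $1-1/s$ this is Euler's integral for ${}_2F_1$, and it yields $e_n(z)$. The other cut yields $(-1)^ne_n(-z)$. The first formula follows by analytic continuation in $\Delta$ and $z$.

Euler's integral, with the first two parameters exchanged, also shows that $w_0(z)e_n(-z)$ is a constant multiple of
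\begin{equation*}
\int_0^\infty e^{iz\tau}\tanh^n(\tau/2)\cosh^{-2\Delta}(\tau/2)\,d\tau .
\end{equation*}
So it lies in the Hardy space $H^2$ of the upper half-plane, and $w_0(z)e_n(z)$ lies in that of the lower half-plane. Cauchy's formula gives $\psi_n^0$.

For $|z|\leq n^{1/4}$ and large $n$, the ratio of consecutive terms of the hypergeometric series has modulus at most $\frac12$, and the term following $1$ is $O((1+|z|^2)/n)$. Now \eqref{planeWave} follows from Stirling's formula.
\end{proof}
\begin{cor}\label{modelCor} The following hold.
\begin{enumerate}
\item On a fixed compact subset of $\R$ we have $(p_n^0)^2\leq C/(n+1)$, and so $K^0_n\leq C\log(n+1)$.
\item For large $n$ and $|z|\leq n^{1/5}$ we have $|w_0(z)|^{-1}\leq Cn^{-|y|}K_n^0(z)$.
\item For $1\leq y\leq n^{1/5}$ we have $M_n^0(iy)=\frac i2I+O(n^{-1/2})$.
\end{enumerate}
\end{cor}
\begin{proof} Part (1) is immediate. For the rest we may assume $y\geq0$, and we first note that
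\begin{equation}\label{gammaRatio}
|\Gamma(\Delta-iz)/\Gamma(\Delta+iz)|\leq C(\Delta+|z|)^{2y}\leq Cn^y .
\end{equation}
Indeed let $k=\lceil2y\rceil$ and $\zeta=\Delta+y+i\Re z$. The left hand side is the modulus of $(\Delta+iz)_k\,\Gamma(\zeta)/\Gamma(\zeta+k-2y)$. Each factor of the Pochhammer symbol has modulus at most $\Delta+|z|$, and the ratio of gamma functions is $O((\Delta+|z|)^{2y-k})$.

Let $n/2\leq k\leq n$. In passing from $k$ to $k+1$ the two terms of $p_k^0$ are multiplied by $i+o(1)$ and $-i+o(1)$. By the parallelogram law $|p_k^0|^2+|p_{k+1}^0|^2\geq|e_k(z)|^2$. Summing gives $K_n^0(z)\geq cn^{2y}|\Gamma(\Delta-iz)|^{-2}$, and (2) follows from \eqref{gammaRatio}.

In (3), \eqref{planeWave} and \eqref{gammaRatio} give $p_k^0=e_k(z)(1+O(1/n))$ for $k=n-1,n$. Then Lemma \ref{modelExact} shows that $u^0_1v^0_1$, $u^0_2/u^0_1$, $v^0_2/v^0_1$ equal $i/2$, $i$, $-i$ up to $O(n^{-1/2})$.
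\end{proof}

\section{Exact tails: the large $n$ limit}\label{limitSec}
In this Section and the next $\Delta>0$, and $\mu$ has an \emph{exact tail}, meaning that $\mu=\mu_0$ outside $[-R,R]$ for some $R\geq1$. Constants may depend on $\mu$, and $n$ is large. We write
\begin{equation*}
\Lambda=\log n,\qquad d_n=b_n-b_n^0=(-1)^{n+1}\frac{q_n}{2}+O(1/n).
\end{equation*}
Let $\nu$ be the restriction of $\mu_0$ to $|x|>R$. It has an exact tail, and $\nu\leq\mu$, $\nu\leq\mu_0$. We start with a bound which loses a logarithm.

\begin{lem}\label{roughLem} We have $h_n=h_n^0(1+O(\Lambda/n))$. Hence $d_n$ and $A_n$ are $O(\Lambda)$.
\end{lem}
\begin{proof} By Corollary \ref{modelCor} (1),
\begin{equation*}
h_n(\nu)\leq h_n\leq h_n^0\int(p_n^0)^2d\mu\leq h_n^0(1+C/n).
\end{equation*}
It remains to bound $h_n(\nu)$ below. Write the monic orthogonal polynomial of $\nu$ of degree $n$ as $x^eT(x^2)$ with $e\in\{0,1\}$, and let $Q(s)=s^eT(s^2+R^2)$. The substitution $x^2=s^2+R^2$ gives
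\begin{equation*}
h_n(\nu)\geq\int Q^2f\,d\mu_0,\qquad f(s)=\frac{|s|\,w_0(\sqrt{s^2+R^2})}{\sqrt{s^2+R^2}\,w_0(s)},
\end{equation*}
and $1/f(s)\leq1+C/|s|$. On $[-1,1]$ we have $Q^2\leq C\Lambda\int Q^2d\mu_0$ by \eqref{CD}. So at least half of $\int Q^2d\mu_0$ comes from $|s|\geq c/\Lambda$, and therefore $\int Q^2d\mu_0\leq C\Lambda h_n(\nu)$.

Since $Q$ is monic of degree $n$, we have $(h_n^0)^{1/2}=\int Qp_n^0\,d\mu_0$. Splitting this integral at $|s|=n^{-2}$ and applying Cauchy-Schwarz to each part,
\begin{equation*}
\left(\frac{h_n^0}{h_n(\nu)}\right)^{1/2}\leq\left(1+C\int_{|s|>n^{-2}}\frac{(p_n^0)^2}{|s|}d\mu_0\right)^{1/2}+C\left(\frac{\Lambda}{n^3}\right)^{1/2}.
\end{equation*}
The integral is $O(\Lambda/n)$. This follows from Corollary \ref{modelCor} (1) on $|s|\leq1$ and from Lemma \ref{massLem} (1) on $1<|s|\leq n$, while the rest contributes at most $1/n$.
\end{proof}

Next we read off $d_n$ from the Green matrix at a slowly receding point.
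\begin{lem}\label{matchLem} Let $y_n=\Lambda^{11}$. Then $M_n(iy_n)\to\frac i2I$ and $y_nM_{n,12}(iy_n)=d_n+o(1)$.
\end{lem}
\begin{proof} Set $X=Y_n(Y_n^0)^{-1}$, so that $M_n=XM_n^0X^T$. The entries of $X$ are
\begin{equation*}
X_{i1}=u_iv_2^0-v_iu_2^0,\qquad X_{i2}=v_iu_1^0-u_iv_1^0 .
\end{equation*}
For $j,k\in\{n-1,n\}$, orthogonality shows that
\begin{equation*}
p_j\psi_k^0-\psi_jp_k^0=\text{const}+\int\frac{p_j(x)p_k^0(x)}{x-z}\,d(\mu_0-\mu)(x).
\end{equation*}
So $X=X^{(0)}+X^{(1)}z^{-1}+\cdots$ is holomorphic outside $[-R,R]$, including at $\infty$. Put $e^{2\tau_j}=h_j^0/h_j$, so that $\tau_{n-1},\tau_n=O(\Lambda/n)$ and $b_n/b_n^0=e^{\tau_{n-1}-\tau_n}$. Since $\psi_j\sim-h_j^{1/2}z^{-j-1}$ as $z\to i\infty$, the matrix $X^{(0)}$ is diagonal with entries $e^{\mp(\tau_{n-1}+\tau_n)/2}$, and
\begin{equation}\label{Xone}
X^{(1)}_{12}+X^{(1)}_{21}=2\sqrt{b_nb_n^0}\,(\sinh\tau_{n-1}-\sinh\tau_n)=2d_n\cosh\frac{\tau_{n-1}+\tau_n}{2}.
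\end{equation}

We claim that $\|X(z)\|\leq C$ for $|z|\geq2\rho$, where $\rho=\Lambda^5$. By Lemma \ref{roughLem} we have $(b_k+R)/b_{k+1}\leq1+C\log(k+2)/(k+1)$ for all $k$. Then \eqref{rec} gives $|p_k|\leq e^{C\Lambda^2}$ on $[-R,R]$ for $k\leq n$, whence
\begin{equation}\label{Xcrude}
\|X(z)\|\leq e^{C\Lambda^2},\qquad|z|\geq2R.
\end{equation}
On most of the circle $|z|=\rho$ we can do better. Let $j\in\{n-1,n\}$, and mark objects attached to $\nu$ by a superscript. The polynomial $P_j-P_j^\nu$ has degree less than $j$, and its squared norm in $L^2(\nu)$ is at most $h_j-h_j^\nu\leq C\Lambda h_j^\nu/n$. By \eqref{CD} and Lemma \ref{massLem} (2), applied to $\nu$,
\begin{equation*}
\left|\frac{P_j(z)}{P_j^\nu(z)}-1\right|^2\leq\frac{C\Lambda}{n}\,\frac{K_j^\nu(z)}{|p_j^\nu(z)|^2}\leq\frac{C\Lambda\rho}{y^2},\qquad|z|=\rho .
\end{equation*}
The same holds with $P_j^0$ in place of $P_j$. So where $|y|\geq C_1\Lambda^3$, with $C_1$ large, the ratios $u_j/u_j^0$ ($j=1,2$) are bounded above and below in modulus. There, writing
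\begin{equation*}
u_iv_j^0=(u_i/u_i^0)\,u_i^0v_j^0,\qquad v_iu_j^0=(u_j^0/u_j)\,u_jv_i
\end{equation*}
and using Corollary \ref{greenBound}, we get $\|X\|\leq C\rho/|y|$. The remaining arcs have angular measure $O(\Lambda^{-2})$, and on them we use \eqref{Xcrude}. Thus the mean of $\log^+\|X\|$ over the circle is bounded. This function is subharmonic on $\{|z|>R\}\cup\{\infty\}$, so Poisson's inequality proves the claim.

By Cauchy's estimates $X^{(1)}=O(\rho)$ and $X(iy_n)=I+X^{(1)}/(iy_n)+O(\rho^2/y_n^2)$. Together with Corollary \ref{modelCor} (3) this gives
\begin{equation*}
M_n(iy_n)=\frac i2I+\frac{X^{(1)}+(X^{(1)})^T}{2y_n}+O(\rho^2/y_n^2).
\end{equation*}
Since $\rho^2/y_n\to0$, the Lemma follows from \eqref{Xone}.
\end{proof}

We now remove the logarithm. The idea is to correct $M_n$ by a small term so that it continues analytically through the tail of $\mu$, and then to use positivity. The correction is the one produced by opening lenses in the method of Deift and Zhou \cite{dz}, but we need no local model near $[-R,R]$.
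\begin{prop}\label{limitProp} The sequence $d_n$ is bounded and the $M_n$ are locally uniformly bounded in $\C^+$. If $M_n\to M$ along a subsequence, then $M$ continues holomorphically from $\C^+$ to $\{|z|>3R\}\cup\{\infty\}$, with
\begin{equation*}
M(\infty)=\frac i2I,\qquad M_{12}(z)=\frac{id}{z}+O(z^{-2})
\end{equation*}
for some $d\in\R$, and $d_n\to d$ along the same subsequence.
\end{prop}
\begin{proof} Consider the symmetric matrix
\begin{equation*}
N(z)=-2i\sgn(y)M_n(z)+\frac{v(z)v(z)^T}{\pi w_0(z)} .
\end{equation*}
At real points with $|x|>R$ the boundary values satisfy $v_+-v_-=2\pi iw_0u$, so
\begin{equation*}
v_+v_+^T-v_-v_-^T=2\pi iw_0\,(M_{n,+}+M_{n,-}).
\end{equation*}
Hence $N$ has no jump there, and is holomorphic in $\C\setminus[-R,R]$. Its entry $N_{12}$ is odd.

We first bound $N$. By Corollary \ref{modelCor} (1), polynomials of degree less than $n$ satisfy $\int|P|^2d\mu\leq C\Lambda\int|P|^2d\mu_0$. So \eqref{CD} gives
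\begin{equation*}
|u_1u_2|\geq|y|K_n\geq c|y|K_n^0/\Lambda .
\end{equation*}
Writing $v_j^2=(u_1v_j)(u_2v_j)/(u_1u_2)$ and using Corollaries \ref{greenBound} and \ref{modelCor} (2), we obtain
\begin{equation}\label{correction}
\|N(z)+2i\sgn(y)M_n(z)\|\leq C\Lambda\frac{(|z|+\Lambda)^2}{|y|^3}\,n^{-|y|},\qquad|z|\leq n^{1/5}.
\end{equation}
In particular $\|N\|\leq C(|z|+\Lambda)^3|y|^{-3}$ there. The mean of $\log|y|$ over any circle of radius $r$ is at least $\log(r/2)$. So the submean inequality for $\log\|N\|$, on the circle with centre $z$ and radius $|z|/3$, gives
\begin{equation}\label{Nbound}
\|N(z)\|\leq C(1+\Lambda/|z|)^3,\qquad2R\leq|z|\leq\tfrac12n^{1/5}.
\end{equation}

Split the Laurent series of $N$ in $|z|>R$ as $N^-+N^+$, where $N^-=\sum_{k\geq0}N^{(k)}z^{-k}$ and $N^+$ contains the positive powers. By \eqref{Nbound} we have $\|N^{(k)}\|\leq C\Lambda^k$, and $\|N^+(z)\|\leq C|z|n^{-1/5}$ for $|z|\leq\frac14n^{1/5}$. Therefore
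\begin{equation*}
-2iM_n(iy_n)=N^{(0)}+N^{(1)}/(iy_n)+O(\Lambda^2/y_n^2).
\end{equation*}
Since $N^{(0)}_{12}=0$ by parity, Lemma \ref{matchLem} shows that
\begin{equation}\label{Ncoeff}
N^{(0)}=I+o(1),\qquad N^{(1)}_{12}=2d_n+o(1).
\end{equation}

Now fix a unit vector $a\in\R^2$, and put $H=\Re(a^TNa)$, $\eta=\Lambda^{-1/2}$. The function $-2i\sgn(y)a^TM_na$ has nonnegative real part. So by \eqref{correction} there are $\epsilon_n\to0^+$ with
\begin{equation*}
H\geq-\epsilon_n\quad\text{for }2R\leq|z|\leq5R,\ |y|\geq\eta .
\end{equation*}
On the two rectangles $\big||\Re z|-3R\big|\leq R$, $|y|\leq\eta$, \eqref{Nbound} gives $H\geq-C\Lambda^3$. Hence the harmonic function
\begin{equation*}
H+\epsilon_n+2C\Lambda^3\cos(y/\eta)\,\frac{\cosh\big((|\Re z|-3R)/\eta\big)}{\cosh(R/\eta)}
\end{equation*}
is nonnegative on their boundaries, and so also inside. Where they meet the circle $|z|=3R$ the last term is $O(\Lambda^3e^{-R\sqrt\Lambda})$. We conclude that $H\geq-o(1)$ on this whole circle. The same then holds for $\Re(a^TN^-a)$, on the circle and therefore on its exterior.

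Carath\'eodory's inequality for functions with positive real part now gives $|a^TN^{(k)}a|\leq(2+o(1))(3R)^k$, uniformly in $k$. By polarisation $\|N^{(k)}\|\leq C(3R)^k$. So $d_n$ is bounded, by \eqref{Ncoeff}. Then $A(\mu)<\infty$, and $M_n$ is locally uniformly bounded by Corollary \ref{greenBound}. Moreover the $N^-$ form a normal family on $\{|z|>3R\}\cup\{\infty\}$, and $N^-+2iM_n\to0$ on the part of this set in $\C^+$. The remaining claims follow from \eqref{Ncoeff}.
\end{proof}

\section{Exact tails: reflectionless limits}\label{reflSec}
We keep the assumptions of the previous Section and study the set $\Omega$ of all subsequential limits of $M_n$. It is compact for locally uniform convergence in $\C^+$. If $M_n\to M$ along a subsequence then $M_{11}$ has no zeros in $\C^+$, being Herglotz and equal to $i/2$ at infinity. So by \eqref{weyl} the $W_n^\pm$ converge too. Their limits $W^\pm$ equal $i$ at infinity, hence map $\C^+$ into $\C^+$.

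The first part of the next Lemma is the analogue of Remling's theorem \cite{rem}. Its proof is the value distribution argument of Breimesser and Pearson \cite{bp}, which we give in full because our coefficients are unbounded.
\begin{lem}\label{reflLem} Let $M\in\Omega$. Then $\Re M(x+i0)=0$ for almost all $x\notin Z$. Moreover $M$ continues holomorphically through $\R\setminus E$ and is real there.
\end{lem}
\begin{proof} All limits are taken along a subsequence with $M_n\to M$. Write $\psi_k=Gp_k+r_k$, where $G(z)=\int(x-z)^{-1}d\mu$ and the $r_k$ are real polynomials, with $r_0=0$, $b_1r_1=1/p_0$. For real $x$ the map
\begin{equation*}
\Phi_{n,x}(\zeta)=-\frac{\zeta p_n(x)+r_n(x)}{\zeta p_{n-1}(x)+r_{n-1}(x)}
\end{equation*}
is an automorphism of $\C^+$, since $\det Y_n=1$. For almost all $x\notin Z$ we have $G(x+i0)\in\C^+$ and $W_n^+(x+i0)=\Phi_{n,x}(G(x+i0))$.

Fix $\zeta\in\C^+$, and set $f_k=\bar\zeta p_k+r_k$, $V_n=f_n/f_{n-1}$. For real $x$ we have $V_n(x)=-\overline{\Phi_{n,x}(\zeta)}$. The recurrence gives
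\begin{equation*}
b_n\Im(f_n\bar f_{n-1})=\Im\zeta+y\sum_{k<n}|f_k|^2 .
\end{equation*}
So $V_n$ is Herglotz. Using $b_n(p_{n-1}f_n-p_nf_{n-1})=1$ and \eqref{CD}, we find in $\C^+$
\begin{equation*}
\frac{|V_n-W_n^-|^2}{\Im V_n\,\Im W_n^-}\leq\frac{1}{yK_n(z)\Im\zeta}\longrightarrow0 .
\end{equation*}
Thus $V_n\to W^-$. Let $\kappa(t)=(t-i)/(t+i)$, and note that $\kappa(-\bar t)=\overline{\kappa(t)}$. The functions $\kappa(W_n^+)$, $\kappa(V_n)$ are uniformly bounded, so their boundary values converge weak-$*$ in $L^\infty(\R)$ to those of $\kappa(W^+)$, $\kappa(W^-)$.

Let $B$ be the set of $x$ for which $G(x+i0)\in\C^+$ has pseudohyperbolic distance less than $\epsilon$ from $\zeta$. This distance is preserved by $\Phi_{n,x}$, so $|\kappa(W_n^+)-\overline{\kappa(V_n)}|\leq2\epsilon$ on $B$. The inequality passes to weak-$*$ limits. For each $\epsilon$, countably many such sets cover almost all of $\R\setminus Z$. Hence $W^+=-\overline{W^-}$ almost everywhere off $Z$, and the first claim follows from \eqref{weyl}.

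On a compact interval disjoint from $E$ the measure $\mu$ consists of finitely many atoms. By Lemma \ref{massLem} (3) the measures $uu^Td\mu$ tend to $0$ there. They converge vaguely to the measure representing $M$, which gives the second claim.
\end{proof}

Let $M\in\Omega$, let $a\in\R^2$ be a unit vector, and let $\pi\xi_a(t)\in[0,\pi]$ be the argument of $a^TM(t+i0)a$. By the Lemma $\xi_a=\frac12$ almost everywhere outside the bounded set $Z$. Therefore
\begin{equation}\label{expRep}
a^TM(z)a=\frac i2\exp\int_Z\frac{\xi_a(t)-\frac12}{t-z}\,dt ,
\end{equation}
since the two sides have the same boundary argument and the same value at infinity. This is the representation behind the trace formulae for reflectionless operators (see \cite{craig}). If $m>0$ then $M_{jj}$ is real, odd and strictly increasing on $(-m,m)$. So its function $\xi$ equals $1$ on $(-m,0)$ and $0$ on $(0,m)$, and \eqref{expRep} becomes
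\begin{equation}\label{gapRep}
M_{jj}(z)=\frac{z}{2\sqrt{m^2-z^2}}\exp\int_{Z\setminus[-m,m]}\frac{\xi(t)-\frac12}{t-z}\,dt .
\end{equation}

It is convenient to have a name for our main statements with the signs left out.
\begin{definition}\label{goodDef} A thermal measure is \emph{good} if
\begin{enumerate}
\item[(a)] $\limsup|q_n|\leq\frac12|Z|$ and $q_{n+1}-q_n\to0$;
\item[(b)] $|q_n|\to m$, provided the hypothesis of Theorem \ref{thmA} (2) holds;
\item[(c)] $|\bar q_n|\to\gamma_E(0)$, provided the hypotheses of Theorem \ref{thmB} hold.
\end{enumerate}
\end{definition}
\begin{prop}\label{exactGood} A measure with an exact tail is good.
\end{prop}
\begin{proof} (a) Suppose $M_n\to M$ and $d_n\to d$ along a subsequence. Apply \eqref{expRep} to $a_\pm=(1,\pm1)^T/\sqrt2$ and subtract. Comparing coefficients of $z^{-1}$ gives
\begin{equation*}
4d=\int_Z(\xi_{a_-}-\xi_{a_+})\,dt ,
\end{equation*}
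so $2|d|\leq\frac12|Z|$. By \eqref{oneStep} the sequence $M_{n+1}$ also converges, and the off-diagonal entry of its limit is $-M_{12}$. So $d_{n+1}\to-d$. Every subsequence has a further subsequence of this kind, and (a) follows.

(b) For $m=0$ this is contained in (a). For $m>0$ the integral in \eqref{gapRep} vanishes, so
\begin{equation*}
M_{12}^2=M_{11}M_{22}+\frac14=\frac{m^2}{4(m^2-z^2)} .
\end{equation*}
Hence $2|d|=m$.

(c) It is enough to consider odd $n$. Let $\Omega'\subset\Omega$ be the set of limits along odd indices. The functions
\begin{equation*}
\gamma_n(z)=\log|u_1^{(n)}(z)|/\log n
\end{equation*}
are subharmonic on $\C$, and locally uniformly bounded above by \eqref{twoStep}. For fixed $z\in\C^+$ the sequences $W_n^\pm$, $M_{n,11}$, $1/M_{n,11}$ are bounded. Also $|u_1|^2\geq yp_0^2/|W_n^-|$ by \eqref{CD}, so $\liminf\gamma_n(z)\geq0$.

Take any subsequence along which $\bar q_n$ has a limit $\bar q$. By compactness for subharmonic functions (\cite{hor} Theorem 4.1.9) we may assume that $\gamma_n$ converges in $L^1_{\rm loc}$, and locally uniformly off $\R$, to a subharmonic function $\gamma\geq0$, with $\gamma(\bar z)=\gamma(z)$. Any two zeros of $p_{n-1}$ are separated by a point of $\supp\mu$. So a compact interval disjoint from $E$ contains a bounded number of zeros, and $\gamma$ is harmonic off $E$. We may also assume that the measures
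\begin{equation*}
\frac{2}{\log n}\sum_{k<n,\ k\text{ odd}}\frac1k\,\delta_{M_k}
\end{equation*}
converge weakly. Their limit is a probability measure on $\Omega'$, and we write $\langle\cdot\rangle$ for its expectation.

By \eqref{twoStep}, in passing from $k$ to $k+2$ the entries $u_1$ and $v_1$ are multiplied, up to sign and $O(k^{-2})$, by $1+\frac2k(\tilde q_k-zW_k^-)$ and $1+\frac2k(\tilde q_k+zW_k^+)$. Since $u_1v_1=M_{k,11}$ is bounded above and below, summing logarithms gives
\begin{equation*}
\gamma=\bar q-\Re\langle zW^-\rangle,\qquad-\gamma=\bar q+\Re\langle zW^+\rangle
\end{equation*}
in $\C^+$. By \eqref{weyl} this means
\begin{equation}\label{means}
\gamma(z)=\Re\left\langle\frac{z}{2M_{11}(z)}\right\rangle,\qquad\bar q=\Re\left\langle\frac{zM_{12}(z)}{M_{11}(z)}\right\rangle .
\end{equation}

Here $Z=\R\setminus E$ up to a null set. By \eqref{expRep}, near an interior point of $E$ the functions $M_{jj}^{\pm1}$ are holomorphic, bounded uniformly in $M$, and purely imaginary on $\R$. Near infinity $M_{11}=\frac i2+O(1/z)$, uniformly in $M$. So \eqref{means} shows that $\gamma$ tends to $0$ at interior points of $E$, and that $\gamma-|y|$ is bounded near infinity. Thus $\gamma-\gamma_E$ is a bounded harmonic function on $\C\setminus E$ whose boundary values vanish except at finitely many points. By the maximum principle $\gamma=\gamma_E$ off $E$.

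Finally let $z=iy\to0$ in \eqref{means}. If $m=0$ then $0$ is interior to $E$ by symmetry, $M_{12}/M_{11}$ is uniformly bounded near $0$, and we get $\bar q=0$. If $m>0$ then \eqref{gapRep} shows that $z/M_{11}$ is bounded and $M_{12}(iy)^2=\frac14+O(y^2)$, uniformly in $M$. Fix a small $y_0>0$ such that $|M_{12}(iy)|>\frac14$ for all $M\in\Omega'$ and $0<y\leq y_0$. The numbers $M_{k,12}(iy_0)$ are real, and $M_{k+2}-M_k\to0$ by \eqref{twoStep}. So they have constant sign for large odd $k$. It follows that $M_{12}(iy)=\pm\frac12+O(y^2)$ with the same sign on all of $\Omega'$, and \eqref{means} gives $\bar q=\pm\gamma_E(0)$.
\end{proof}

\section{General thermal case}\label{generalSec}
We now pass from exact tails to arbitrary thermal measures. Consider even real functions of the form
\begin{equation}\label{gClass}
g(x)=g_1(x)+\int_{[1,\infty)}\frac{s^2}{x^2+s^2}\,d\lambda(s),\qquad|g_1(x)|\leq\varphi(|x|),
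\end{equation}
where $g_1$ is measurable, $\varphi$ is nonincreasing, bounded and integrable on $[0,\infty)$, and $\lambda$ is a signed measure of finite total variation $|\lambda|$. Let $\|g\|$ be the infimum of $\varphi(0)+\int_0^\infty\varphi+|\lambda|$ over all such representations. The deformation $e^{tg}\mu$ is a flow of Toda type (see \cite{moser}), and we need an estimate for it which is uniform in $n$.

\begin{lem}\label{flowLem} If $A(\mu)<\infty$ then
\begin{equation*}
\sup_n|b_n(e^g\mu)-b_n(\mu)|\leq(1+A(\mu))\,(e^{12\|g\|}-1).
\end{equation*}
\end{lem}
\begin{proof} Fix a representation \eqref{gClass} and let $\ell=\varphi(0)+\int\varphi+|\lambda|$. We may assume that $\lambda$ has compact support: the general case follows for each fixed $n$ by truncating $\lambda$ and applying dominated convergence to the moments. Let $\mu_t=e^{tg}\mu$ and $B(t)=\sup_n|b_n(\mu_t)-b_n(\mu)|$, for $0\leq t\leq1$.

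First we check that $B$ is bounded. Now $|g|$ itself has a bounded, nonincreasing, integrable majorant. So Lemma \ref{massLem} (1) gives $\int e^{\pm tg}p_j^2\,d\mu\leq1+C/b_n$ for $j=n-1,n$. By \eqref{hBounds} the ratio $b_n(\mu_t)/b_n$ lies between $(1+C/b_n)^{-1}$ and $1+C/b_n$. Hence $B(t)\leq C$, and $A=A(\mu_t)\leq A(\mu)+2B(t)$ is finite.

In the rest of the proof all objects refer to $\mu_t$. Orthogonality gives $\frac{d}{dt}\log h_n=\int gp_n^2\,d\mu_t$, so
\begin{equation*}
\frac{db_n}{dt}=\frac{b_n}{2}\int g_1(p_n^2-p_{n-1}^2)\,d\mu_t+\frac12\int s\Im\big(M_{n,22}-M_{n,11}\big)(is)\,d\lambda(s).
\end{equation*}
By Lemma \ref{massLem} (1) the first term is at most $2\int\varphi+2A\varphi(0)$ in modulus. For the second we claim
\begin{equation}\label{lorentz}
s\,|M_{n,22}(is)-M_{n,11}(is)|\leq2(\pi+2)A .
\end{equation}
If $s\leq A$ this follows from Corollary \ref{greenBound}. If $s>A$, let $U$ be the shift $p_k\mapsto p_{k+1}$ and $\mathcal R=(J-is)^{-1}$. We have
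\begin{equation*}
[J,U]p_k=(b_{k+2}-b_{k+1})p_{k+2}+(b_{k+1}-b_k)p_k ,
\end{equation*}
so $\|[J,U]\|\leq2A$, and $U$ preserves the domain of $J$. Therefore
\begin{equation*}
M_{n,22}(is)-M_{n,11}(is)=b_n\big(p_n,[\mathcal R,U]p_{n-1}\big)=-b_n\big(p_n,\mathcal R[J,U]\mathcal Rp_{n-1}\big).
\end{equation*}
For $j=n-1,n$, Corollary \ref{greenBound} gives $b_n\|\mathcal Rp_j\|^2=b_n\|\mathcal R^*p_j\|^2\leq(\pi+2)/s$. This proves \eqref{lorentz}.

Thus $|db_n/dt|\leq6\ell(1+A)$ for all $n$, and
\begin{equation*}
B(t)\leq6\ell\int_0^t\big(1+A(\mu)+2B(t')\big)dt' .
\end{equation*}
Gronwall's inequality completes the proof.
\end{proof}

\begin{lem}\label{approxLem} Let $\mu$ be thermal, and let $w_*$ be an even function satisfying \eqref{tail} with the same $\beta,\Delta,c_0$. For every $\epsilon>0$ there is $g$ with $\|g\|<\epsilon$ such that $e^g\mu=w_*dx$ outside a compact set.
\end{lem}
\begin{proof} For $0<\delta\leq1$ we have $|x|^{-\delta}=(1+x^2)^{-\delta/2}+O(x^{-2})$ at infinity, and
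\begin{equation*}
(1+x^2)^{-\delta/2}=\frac{2\sin(\pi\delta/2)}{\pi}\int_1^\infty\frac{s^2}{x^2+s^2}\,\frac{ds}{s(s^2-1)^{\delta/2}} .
\end{equation*}
So for large $|x|$ the function $\log(w_*/w)$ has the form \eqref{gClass}. The part of the integral in \eqref{gClass} over a bounded range of $s$ is $O(1/(1+x^2))$, and can be moved into $g_1$. In this way we arrange $|\lambda|<\epsilon/2$. Then we replace $g_1$ by $0$ on $[-R,R]$. This replaces $\varphi$ by $\min(\varphi,\varphi(R))$, whose supremum and integral tend to $0$ as $R\to\infty$.
\end{proof}

\begin{prop}\label{allGood} Every thermal measure is good.
\end{prop}
\begin{proof} Let $\mu$ be thermal. Take $w_*=w_0$ if $\Delta>0$, and $w_*=|x|^{2\Delta-1}e^{-\pi|x|}$ otherwise. After multiplying $\mu$ by a constant, Lemma \ref{approxLem} provides measures $\mu'=e^g\mu$ with tail $w_*$ and $\|g\|$ arbitrarily small. They have the same $E$ and $Z$ as $\mu$.

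It is enough to show that each $\mu'$ is good. Indeed $A(\mu')$ is then finite, and Lemma \ref{flowLem} applied to $\mu'$ and $-g$ shows that $A(\mu)$ is finite. Applied to $\mu$ and $g$, it shows that $q_n(\mu')\to q_n(\mu)$ uniformly in $n$ as $\|g\|\to0$. Properties (a)--(c) pass to such limits.

For $\Delta>0$ we conclude by Proposition \ref{exactGood}. For $\Delta\leq0$ we may assume by induction that thermal measures with parameter $\Delta+1$ are good. Normalise $\mu'$ to have mass $1$, and let $w'$ be its density and $G'$ its Cauchy transform. Deleting the first row and column of its Jacobi matrix gives the even probability measure $\mu''$ with $b_n(\mu'')=b_{n+1}(\mu')$. Its Cauchy transform is $-b_1^{-2}(z+1/G')$, where $b_1=b_1(\mu')$. So it is absolutely continuous for large $|x|$, and almost everywhere its density is
\begin{equation*}
w'(x)\,b_1^{-2}|G'(x+i0)|^{-2} .
\end{equation*}
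As $\mu'$ is the sum of an even compactly supported measure and an even Schwartz function, $G'(x+i0)=-1/x+O(x^{-3})$ at infinity. Hence $\mu''$ is thermal with parameter $\Delta+1$. It has the same $Z$ as $\mu'$ up to a null set, and the same essential spectrum $E$. Finally $q_n(\mu'')=-q_{n+1}(\mu')$. So $\mu'$ is good.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}] Theorem \ref{thmA} (1) is property (a). The increments of $q_n$ and of $\bar q_n$ tend to $0$. So in the situations of (b) and (c) the sequence $q_n$, respectively $\bar q_n$, has a limit, and in both cases this is also the limit of $\bar q_n$. Suppose it is nonzero. By \eqref{zeroMode} it is negative exactly when $\sum p_k(0)^2<\infty$, that is, when $\mu(\{0\})>0$. This proves Theorem \ref{thmA} (2) and Theorem \ref{thmB}.

For Theorem \ref{thmA} (3), suppose $q_n\to q$. Consider the measure with density $(1+x^2)^{\Delta-1/2}e^{-\pi|x|}$ on $|x|>|q|$, with an atom added at $0$ if $q<0$. By (2) its staggering also tends to $q$. So the two Jacobi matrices differ by a compact operator, and have the same essential spectrum by Weyl's theorem.
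\end{proof}

Our last result in this Section shows that the exponent in \eqref{tail} is optimal.
\begin{prop}\label{sharpProp} Let $\Delta>0$. There is a bounded even function $g$ with $|g(x)|\leq1/|x|$ such that the sequence $q_n$ defined by \eqref{stagger} for $e^g\mu_0$ does not tend to $0$, although $Z$ is empty.
\end{prop}
\begin{proof} Let $\mu$ be any thermal measure with $|Z|=0$, so that $q_n\to0$. Then $b_{n+k}/b_n\to1$ for fixed $k$. By the method of moments, the law of $x/b_n$ under $p_n^2d\mu$ converges to the arcsine law on $[-2,2]$. On $I_n=\{\frac12b_n\leq|x|\leq\frac32b_n\}$ we have, for large $n$,
\begin{equation*}
|p_{n+1}^2-p_n^2|+|p_n^2-p_{n-1}^2|\geq\tfrac1{10}p_n^2 ,
\end{equation*}
since otherwise \eqref{rec} would put $x/b_n$ within $\frac14$ of $\{0,\pm2\}$. So for $l=n$ or $l=n+1$ the integral $\int_{I_n}|p_l^2-p_{l-1}^2|\,d\mu$ exceeds an absolute constant. Let $g_n=n^{-1}\sgn(p_l^2-p_{l-1}^2)$ on $I_n$ and $g_n=0$ elsewhere. Then $|g_n|\leq1/|x|$, and \eqref{hBounds} gives
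\begin{equation*}
2\log\frac{b_l(e^{g_n}\mu)}{b_l(\mu)}=\int g_n(p_l^2-p_{l-1}^2)\,d\mu+O(n^{-2})\geq\frac cn .
\end{equation*}
Thus $|q_l(e^{g_n}\mu)|\geq c'$ for all large $n$, with $c'>0$ absolute.

The measure $e^{g_n}\mu$ is again thermal with $|Z|=0$, so we can iterate, starting from $\mu_0$. At the $j$th step we take $n$ so large that $I_n$ is disjoint from the earlier sets and the previously selected $q_l$ change by less than $2^{-j-1}c'$. The sum of the resulting functions is the required $g$.
\end{proof}

\section{Filled gaps}\label{fillSec}
It remains to prove Theorem \ref{thmC}. With $\beta=2\pi$ the critical exponent is $1/(2m)$. Write $\mu_\varepsilon=\mu+\varepsilon\sigma$, and recall that $q_n(\mu)\to m$.
\begin{lem} If $2m\theta<1$ then $D(\varepsilon)\to0$.
\end{lem}
\begin{proof} Let $p_j$, $u$ refer to $\mu$. The extremal property gives $1\leq h_j(\mu_\varepsilon)/h_j(\mu)\leq1+\varepsilon\int p_j^2\,d\sigma$, so
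\begin{equation*}
|b_n(\mu_\varepsilon)-b_n(\mu)|\leq\varepsilon\int\|u^{(n)}\|^2d\sigma .
\end{equation*}
For real $z$ the terms involving $z$ in \eqref{twoStep} are antisymmetric, so the transfer matrix has norm at most $1+2|\tilde q_n|/n+O(n^{-2})$. Hence for each $\eta>0$ we have $\|u^{(n)}\|^2\leq C_\eta n^{2m+\eta}$ on $\supp\sigma$. This gives $D(\varepsilon)\leq C_\eta\varepsilon^{1-(2m+\eta)\theta}$.
\end{proof}
\begin{lem} If $2m\theta>1$ then $\liminf D(\varepsilon)>0$.
\end{lem}
\begin{proof} Suppose $D(\varepsilon)\to0$ along a sequence $\varepsilon\to0$, and let $u$, $q_n$ now refer to $\mu_\varepsilon$. Choose $\eta>0$ with $2(m-3\eta)\theta>1$. Fix a large odd $n_0$, and let $n_1$ be the largest odd integer not exceeding $\varepsilon^{-\theta}$. For small $\varepsilon$ in our sequence the $q_n$ with $n\leq n_1$ are uniformly bounded, and $\tilde q_n\geq m-\eta$ for $n_0\leq n\leq n_1-2$. For such $n$, odd, and for real $|x|\leq\eta$, the matrix in \eqref{twoStep} preserves the cone $|u_2|\leq|u_1|$. On this cone it multiplies $|u_1|$ by at least $1+2(m-3\eta)/n$.

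At $x=0$ we have $u_2^{(n_0)}=0$ and $u_1^{(n_0)}\neq0$, also for $\varepsilon=0$. By continuity there is $\eta'\in(0,\eta]$ such that $u^{(n_0)}(x)$ lies in the cone, with $|u_1^{(n_0)}(x)|\geq c$, for $|x|\leq\eta'$ and all small $\varepsilon$. Therefore $|u_1^{(n_1)}|\geq cn_1^{m-3\eta}$ on $[-\eta',\eta']$. Lemma \ref{massLem} (1) now gives
\begin{equation*}
C\geq\int_{|x|\leq\eta'}\big(u_1^{(n_1)}\big)^2d\mu_\varepsilon\geq c\,\sigma([-\eta',\eta'])\,\varepsilon^{1-2(m-3\eta)\theta}.
\end{equation*}
Since $0\in\supp\sigma$ the right hand side tends to infinity, a contradiction.
\end{proof}

\end{document}
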